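\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Singularity spectra without randomness]{Graph and Range Singularity Spectra without Randomness or Self-Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph and range singularity spectra of wavelet series built from Gibbs measures are known after a random perturbation of the coefficients. We obtain them for the deterministic series, with any prescribed signs, for almost every value of the smoothness parameter. We also show that if the oscillations of a periodic function are of order $r^\alpha$ up to logarithms, then the graph of its fractional integral of order $s$ has Hausdorff dimension $2-\alpha-s$ for almost every $s\in(-\alpha,1-\alpha)$, and we find the dimension of the graph of $\sum n^{-\beta}\sin(2\pi n^kx)$ for $k\ge3$ and almost every $\beta$. Level sets and local times are treated as well. These results rest on a projection theorem for polynomials whose degree grows with the resolution, of which we give an elementary proof.
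\end{abstract}

\maketitle

\section{Introduction}

\subsection{The graph and range singularity spectra}

For a continuous $f:[0,1]\to\R$ and $E\subset[0,1]$, write
\[
G_f(E)=\{(x,f(x)):x\in E\},\qquad R_f(E)=f(E).
\]
Let $\operatorname{osc}(f,I)$ be the diameter of $f(I)$, and let
\[
h_f(x)=\liminf_{r\to0}\frac{\log\operatorname{osc}(f,B(x,r))}{\log r},\qquad E_f(h)=\{x:h_f(x)=h\}.
\]
The graph and range singularity spectra, introduced by Jin~\cite{Jin1}, are
\[
d^{\,G}_f(h)=\dim_HG_f(E_f(h)),\qquad d^{\,R}_f(h)=\dim_HR_f(E_f(h)).
\]
We say that $f$ has a local time if it sends Lebesgue measure to an absolutely continuous measure. Upper bounds for graphs, ranges and level sets come from two general facts.

\medskip
\noindent{\bf Theorem A}~\cite{Jin1}. {\it If $0<h<1$ and $h_f\ge h$ on $E$, then}
\[
\dim_HG_f(E)\le\frac{\dim_HE}{h}\wedge(\dim_HE+1-h),\qquad \dim_HR_f(E)\le\frac{\dim_HE}{h}\wedge1.
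\]

\noindent{\bf Theorem B} (Marstrand, see~\cite[Chapter 7]{Fal}). {\it If $G\subset\R^2$ is a Borel set, then almost every horizontal section of $G$ has Hausdorff dimension at most $(\dim_HG-1)\vee0$.}
\medskip

Matching lower bounds have mostly been obtained in two ways. The first is to put independent random variables in the function at all scales, as in \cite{Hunt,Rou,Jin1,Jin2,Ota,LLZ}. The second is to use a functional equation. This has led to the dimension of the graphs of Weierstrass-type functions, through the work of Bara\'nski, B\'ar\'any and Romanowska~\cite{BBR}, Shen~\cite{Shen}, Ren and Shen~\cite{RS}, and recently Li, Pan, Tong and Xu~\cite{LPTX} and Liu~\cite{Liu}. Here we use neither. The function is given, and we vary a single real number, the order of fractional integration.

\subsection{Wavelet series built from Gibbs measures}\label{s:wav}

Let $\psi$ be a real orthogonal mother wavelet of class $C^1$, such that $\psi$ and $\psi'$ decay faster than any power. For $w\in\Sigma_j=\{0,1\}^j$ let $I_w=[\lambda(w),\lambda(w)+2^{-j})$ be the dyadic interval coded by $w$, and let $\psi_w(x)=\psi(2^j(x-\lambda(w)))$. Let $\mu$ be the Gibbs measure of a H\"older potential on $\{0,1\}^{\mathbb N}$. Fix $p_0>0$ and real numbers $\pi_w$ with
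\[
0<\inf_w|\pi_w|\le\sup_w|\pi_w|<\infty.
\]
For $s_0>1/p_0$, the series of Barral and Seuret~\cite{BS} is
\[
F_\mu(x)=\sum_{j\ge0}2^{-j(s_0-1/p_0)}\sum_{w\in\Sigma_j}\pi_w\,\mu([w])^{1/p_0}\,\psi_w(x),\qquad x\in[0,1].
\]
Its singularity spectrum is governed by
\[
\xi^*(h)=\tau^*\big(p_0(h-s_0+1/p_0)\big),
\]
where $\tau(q)=-\lim_jj^{-1}\log_2\sum_{w\in\Sigma_j}\mu([w])^q$ and $\tau^*(\alpha)=\inf_q(q\alpha-\tau(q))$.

Jin~\cite{Jin2} computed $d^{\,G}$ and $d^{\,R}$ when the $\pi_w$ are replaced by independent random variables with bounded densities, and $\psi$ has finitely many zeros in $[0,1]$. His proof integrates against these densities. It does not apply to the series with $\pi_w=\pm1$.

\subsection{Fractional integration}

Changing $s_0$ is the wavelet version of a fractional integration. For a $1$-periodic function $f$, the Fourier version is
\[
f_s(x)=\sum_{n\ne0}|n|^{-s}\widehat f(n)e^{2\pi inx},\qquad s\in\R,
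\]
understood as a distribution. Its effect on box dimensions can be estimated through oscillations. See Tian and Liang~\cite{TL}, who point out that their estimates give no lower bound for the Hausdorff dimension. A classical family of this type consists of the higher degree analogues of Riemann's function,
\[
R_{k,\beta}(x)=\sum_{n\ge1}n^{-\beta}\cos(2\pi n^kx+\vartheta_n),\qquad\beta>1.
\]
Chamizo and C\'ordoba~\cite{CC} computed box dimensions of such graphs for a range of $\beta$. Lai, Lau and Zhang~\cite{LLZ} studied Hausdorff dimensions when the phases are random.

\subsection{Main results}

\begin{theorem}\label{t:wav}
Fix $\psi$, $\mu$, $p_0$ and $(\pi_w)$ as in Section~\ref{s:wav}. For Lebesgue almost every $s_0>1/p_0$, and simultaneously for all $h\in(0,1)$ with $\xi^*(h)>0$,
\[
d^{\,G}_{F_\mu}(h)=\frac{\xi^*(h)}h\wedge\big(\xi^*(h)+1-h\big),\qquad d^{\,R}_{F_\mu}(h)=\frac{\xi^*(h)}h\wedge1.
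\]
If moreover $\xi^*(h)>h$, then $\dim_H\big(E_{F_\mu}(h)\cap F_\mu^{-1}(y)\big)=\xi^*(h)-h$ for all $y$ in a set of positive Lebesgue measure.
\end{theorem}

The next result assumes nothing except the size of the oscillations.

\begin{theorem}\label{t:frac}
Let $0<\alpha<1$, $A\ge0$, and let $f:\R\to\R$ be $1$-periodic. Suppose that for some $C>0$ and all intervals $I$ of length $r\le1/2$,
\[
C^{-1}r^\alpha|\log r|^{-A}\le\operatorname{osc}(f,I)\le Cr^\alpha|\log r|^A.
\]
Then for almost every $s\in(-\alpha,1-\alpha)$,
\[
\dim_HG_{f_s}([0,1])=2-\alpha-s.
\]
If $A=0$, then for almost every such $s$ the function $f_s$ has a local time, and $\dim_Hf_s^{-1}(f_s(x))=1-\alpha-s$ for almost every $x$.
\end{theorem}

\begin{theorem}\label{t:riem}
Fix an integer $k\ge3$ and any real phases $(\vartheta_n)$. For almost every $\beta\in(1,k+\frac12)$,
\[
\dim_HG_{R_{k,\beta}}([0,1])=2-\frac{2\beta-1}{2k},
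\]
the function $R_{k,\beta}$ has a local time, and its level set through almost every $x$ has Hausdorff dimension $1-\frac{2\beta-1}{2k}$.
\end{theorem}

\begin{remark}{\rm
(1) Exceptional orders do occur in Theorem~\ref{t:frac}. There are self-affine functions which satisfy the hypothesis with $A=0$ and whose graphs have Hausdorff dimension less than $2-\alpha$~\cite{Urb}.

(2) The null sets depend on the data, and the theorems say nothing about any particular value of $s_0$, $s$ or $\beta$. We do not know whether the logarithms in Theorem~\ref{t:frac} can be replaced by $r^{o(1)}$.
}\end{remark}

All three theorems are deduced from the following one. We identify a polynomial of degree at most $N$ with the vector of its coefficients.

\begin{theorem}\label{t:proj}
Let $t_0,t_1\in[0,1)$. The following holds for all integers $n\ge n_0(t_0,t_1)$ and $1\le N\le n^{1/25}$, and all $A\ge1$. Let $\nu$ be a Borel probability measure on $[-1,1]^{N+1}$ such that $\nu(Q)\le A2^{-(t_0+t_1)a}$ for every integer $0\le a\le n$ and every cube $Q$ of side $2^{-a}$. Then for all $(P,s)\in[-1,1]^{N+1}\times[0,1]$ outside a set of $\nu\otimes\Leb$ measure at most $2^{-n^{1/25}}$, and all integers $0\le a_1\le a_0\le n$,
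\[
\nu\big\{R:|R(s)-P(s)|\le2^{-a_0},\ |R'(s)-P'(s)|\le2^{-a_1}\big\}\le A2^{-t_0a_0-t_1a_1+n^{24/25}}.
\]
\end{theorem}

Here is the idea of the proofs. We regard $x\mapsto f_s(x)$ as a family of projections indexed by $s$, as in Solomyak's work on Bernoulli convolutions~\cite{Sol}. The potential theoretic method would need the zeros of $s\mapsto f_s(x)-f_s(y)$ to be uniformly simple, and we do not even have a bound for their order. What we can show, for $x,y$ in a suitable set, is that the order is $(\log1/|x-y|)^{o(1)}$. On short intervals of $s$ we may then replace $f_s(x)$ by a Taylor polynomial of slowly growing degree without losing dimension, and apply Theorem~\ref{t:proj}. To prove that theorem, we measure the information carried by the successive derivatives of $P$ at $s$, each read with its own precision. When the precisions form a typical arithmetic progression, the next digits of consecutive derivatives turn out to be almost independent. The planar transversality argument can then be applied to one derivative after another.

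For fixed $N$, the dimension statements contained in Theorem~\ref{t:proj} are known. They are due to K\"aenm\"aki, Orponen and Venieri~\cite{KOV} for the values of quadratic polynomials, and to Gan, Guo and Wang~\cite{GGW} in general, by decoupling. Zahl~\cite{Zahl} treated families of smooth curves with tangencies of bounded order, by polynomial partitioning, and Chen, Guo and Yang~\cite{CGY} proved related smoothing estimates. The new features here are the uniformity in $N$ and the proof, which uses none of these works. Pointwise information in projection problems appears in Lutz and Stull~\cite{LS}, and submodular branching functions with several parameters appear in Cohen, Pohoata and Zakharov~\cite{CPZ}. We borrow from both points of view.

Section~\ref{s:prel} contains preliminaries. In Section~\ref{s:appl} we deduce Theorems~\ref{t:wav}--\ref{t:riem} from a general lower bound, Theorem~\ref{t:key}. Section~\ref{s:key} derives that bound from Theorem~\ref{t:proj}, which is proved in Section~\ref{s:proj}.

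\section{Gibbs measures, multifractal analysis and scale decompositions}\label{s:prel}

From now on logarithms are in base $2$. For distinct $x,y\in[0,1]$, let $j(x,y)$ be the integer $j\ge0$ with $2^{-j-1}<|x-y|\le2^{-j}$. Put
\[
L_j=\lceil(\log(j+2))^{3/2}\rceil.
\]
The word formed by the first $j$ binary digits of $x$ is $x|_j$. The image of a measure $\nu$ by a map $F$ is $F\nu$.

\subsection{Gibbs measures and multifractal analysis}

Put $c_w=\mu([w])^{1/p_0}$. The measure $\mu$ is quasi-Bernoulli, so $c_{ww'}/(c_wc_{w'})$ lies between two positive constants. In particular there is $B>1$ with $c_w/B\le c_{wi}\le c_w$ for $i=0,1$. Let
\[
W(\ell,m)=\{w\in\Sigma_\ell:2^{-m-1}<\mu([w])\le2^{-m}\}.
\]
This set is nonempty for only $O(\ell)$ integers $m$. If $\tau^*(\alpha)>0$, there are integers $m_\ell$ with $W(\ell,m_\ell)\neq\emptyset$ and
\begin{equation}\label{e:words}
m_\ell/\ell\to\alpha,\qquad\ell^{-1}\log\#W(\ell,m_\ell)\to\tau^*(\alpha).
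\end{equation}
Indeed, for $\alpha=\tau'(q)$ there is a Gibbs measure $\mu_q$ such that, $\mu_q$-almost everywhere, $\mu$ and $\mu_q$ have local dimensions $\alpha$ and $\tau^*(\alpha)$~\cite{BMP}. The pigeonhole principle gives the lower bound for $\#W(\ell,m_\ell)$, and the definition of $\tau$ gives the upper bound. The endpoints of the spectrum follow by the continuity of $\tau^*$ on its domain and a diagonal argument.

Write $\sigma=s_0-1/p_0$. The wavelet leaders of $F_\mu$ are comparable to $2^{-|w|\sigma}c_w$. We use two consequences, from~\cite{Jaf,BS}. For $h\in(0,1)$,
\begin{equation}\label{e:upper}
\dim_HE_{F_\mu}(h)\le\xi^*(h).
\end{equation}
Also, a point $x\in(0,1)$ belongs to $E_{F_\mu}(h)$ if and only if
\begin{equation}\label{e:leader}
\sigma+\liminf_{j\to\infty}-j^{-1}\log\max_wc_w=h,
\end{equation}
where the maximum is over $x|_j$ and its two neighbors in $\Sigma_j$.

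\subsection{Scale decompositions}\label{s:scale}

By a scale decomposition on $[-\eps,\eps]$ we mean an absolutely convergent representation
\[
F_s(x)=\int2^{-us}g_u(x)\,\mathrm d\mathfrak m(u),\qquad x\in[0,1],\ |s|\le\eps,
\]
where $g_u(x)$ is real and continuous in $(u,x)$, and the $F_s$ are H\"older continuous with a common exponent and constant. We allow two measures $\mathfrak m$:
\begin{itemize}
\item counting measure on $\{0,1,2,\dots\}$, in which case we put $\tilde g_v=g_v$;
\item Lebesgue measure on $\R$, in which case we put $\tilde g_v=\int e^{-(u-v)^2}g_u\,\mathrm du$.
\end{itemize}

For the wavelet series, fix $\sigma_*>\eps$ and put
\begin{equation}\label{e:gw}
\Psi_j=\sum_{w\in\Sigma_j}\pi_wc_w\psi_w,\qquad g_j=2^{-j\sigma_*}\Psi_j.
\end{equation}
Then $F_s$ is $F_\mu$ with $\sigma=\sigma_*+s$.

For fractional integrals, let $\varphi(\xi)=\exp(-(\log|\xi|)^2)$. This is a Schwartz function vanishing to infinite order at $0$. Write $T^\chi_u$ for the Fourier multiplier with symbol $\chi(2^{-u}n)$. If $f_{s_*}$ is H\"older continuous with an exponent greater than $\eps$, we take
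\begin{equation}\label{e:gf}
g_u=T^\varphi_uf_{s_*},\quad\text{so that}\quad\tilde g_v=\sqrt{\pi/2}\;T^{\sqrt\varphi}_vf_{s_*}.
\end{equation}
Then $F_s=c(s)f_{s_*+s}$, where $c(s)=\int2^{-us}e^{-u^2}\mathrm du>0$.

\section{Proof of Theorems~\ref{t:wav}, \ref{t:frac} and~\ref{t:riem}}\label{s:appl}

\subsection{Lower bound estimation}

Fix a scale decomposition on $[-\eps,\eps]$. A probability measure $\nu$, carried by a Borel set $Y\subset[0,1)$, is called \emph{admissible} with parameters $(H,D,\eps,C_0)$ if the following conditions hold.
\begin{itemize}
\item[(A1)] $\nu(I)\le C_0|I|^D$ for every interval $I$, and $Y$ meets at most $C_02^{n(D+\eps)}$ dyadic intervals of generation $n$.
\item[(A2)] For distinct $x,y\in Y$ and $j=j(x,y)$, there is a number $\omega(x,y)$ between $C_0^{-1}2^{-j(H+\eps)}$ and $C_02^{-j(H-\eps)}$ such that
\[
|g_u(x)-g_u(y)|\le\omega(x,y)\,2^{-4\eps|u-j|}\quad\text{for all }u.
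\]
\item[(A3)] Each $x\in Y$ has a set $\mathcal B(x)$ of integers, with $\#(\mathcal B(x)\cap[0,n])\le\eps n+C_0$ for all $n$, such that for $y\in Y$ with $j=j(x,y)\notin\mathcal B(x)$,
\[
\sup_v|\tilde g_v(x)-\tilde g_v(y)|\ge\omega(x,y)\,2^{-C_0L_j}.
\]
\end{itemize}

\begin{theorem}\label{t:key}
For each $\eta\in(0,1)$ there is $\eps(\eta)\in(0,\eta/10)$ with the following property. Let $0<\eps\le\eps(\eta)$ and $H,D\in[\eta,1]$. Let $\mathcal M$ be a family of admissible measures with the same parameters $(H,D,\eps,C_0)$, such that for each $n\ge1$ the vectors $(\nu(I_w))_{w\in\Sigma_n}$, $\nu\in\mathcal M$, take at most $C_0n$ values. Then for almost every $s\in[-\eps,\eps]$, every $\nu\in\mathcal M$ and its set $Y$ satisfy:
\begin{itemize}
\item[(i)] $\dim_HF_s(Y)\ge(\frac DH\wedge1)-\eta$;
\item[(ii)] if $D\ge H+\eta$, then $F_s\nu$ is absolutely continuous, and for $F_s\nu$-almost every $y$ we have $\dim_H(Y\cap F_s^{-1}(y))\ge D-H-\eta/2$.
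\end{itemize}
\end{theorem}

In case (ii), Theorem B gives
\begin{equation}\label{e:graph}
\dim_HG_{F_s}(Y)\ge D+1-H-\eta/2.
\end{equation}
We now construct admissible measures in the three situations.

\subsection{Proof of Theorem~\ref{t:wav}}

\subsubsection*{Neighboring coefficients}
A run is a block of equal consecutive digits. Let $w\ne w'$ be in $\Sigma_j$ and put $R=2^j|\lambda(w)-\lambda(w')|$. Write $w=w_0dw_1$, where $w_0$ is the common prefix and $d$ is a digit. Let $m=|dw_1|$, and let $r_1$ be the length of the first run of $w_1$. Then $R\ge2^{m-r_1-2}$ and $c_{w'}\le c_{w_0}\le B^mc_w$. So if all runs of $w$ have length at most $r$,
\begin{equation}\label{e:nb}
c_{w'}\le B^{r+2}(1+R)^{\log B}c_w.
\end{equation}
Suppose that, in addition, $w$ ends with $(01)^r$. Then either $r_1\le1$ or $m>2r\ge2r_1$. In both cases $m\le2\log R+4$, so
\begin{equation}\label{e:bal}
c_{w'}\le B^4(1+R)^{2\log B}c_w\quad\text{for all }w'\in\Sigma_{|w|}.
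\end{equation}

\begin{lemma}\label{l:steer}
There are $\ell_0$ and $c>0$ with the following property. For each $w$ satisfying~\eqref{e:bal} there are $v(w)\in\Sigma_{\ell_0}$ and $i\in[|w|,|w|+\ell_0]$ such that $|\Psi_i'|\ge c2^ic_w$ on $I_{wv(w)}$.
\end{lemma}

\begin{proof}
Let $x_0$ be the midpoint of $I_w$, let $i=|w|+L$ with $L\ge2$, and write
\[
G(t)=\Psi_i(x_0+2^{-i}t)=\sum_ka_k\psi(t-k).
\]
We have $|a_0|\ge C^{-1}B^{-L}c_w$ and $|a_k|\le C(1+|k|)^Cc_w$, with $C$ independent of $L$ and $w$. Hence $|G'(t)|\le C(1+|t|)^Cc_w$. Since $\int\psi=0$, the wavelet has a rapidly decaying primitive $\theta$, and orthogonality gives
\[
a_0\|\psi\|_2^2=\int G\psi=-\int G'\theta.
\]
The range $|t|>2^{L-2}$ contributes $O_M(2^{-LM}c_w)$ for every $M$. So for a large fixed $L$ there is $|t|\le2^{L-2}$ with $|G'(t)|\ge2c\,c_w$. The functions $G'/c_w$ are equicontinuous on $[-2^{L-1},2^{L-1}]$, by the bound on $a_k$ and the continuity and decay of $\psi'$. This proves the lemma.
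\end{proof}

\subsubsection*{The measures}
Consider any sequence $(m_\ell)$ with all $W(\ell,m_\ell)$ nonempty. We build an infinite word in stages. For $\ell=\ell_0+2,\ell_0+3,\dots$ in turn, we perform $2^{2^\ell}$ stages. Each of them appends
\[
w_1\,01\,w_2\,01\cdots01\,w_\ell\,(01)^{2\ell},\qquad w_1,\dots,w_\ell\in W(\ell,m_\ell),
\]
and then appends $v(w)$, where $w$ is the whole word obtained so far. The runs of $w$ have length at most $2\ell$, so~\eqref{e:bal} holds and $v(w)$ is defined. Let $Y$ be the set of points coded in this way, and let $\nu$ be the measure obtained by choosing the $w_i$ independently and uniformly. Neither depends on $\sigma$.

A stage has length $\ell^2+O(\ell)$. It multiplies $c_w$ by $2^{-\ell m_\ell/p_0+O(\ell)}$, and the $\nu$-mass by $(\#W(\ell,m_\ell))^{-\ell}$. The first $n$ digits involve only values $\ell\le\log\log(n+2)+O(1)$. So stages and runs near position $n$ have length $O(\log(n+2))$, and the vectors $(\nu(I_w))_{w\in\Sigma_n}$ take $O(n)$ values as $(m_\ell)$ varies.

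Choose positive rationals $\eta,\eps,\sigma_*,\alpha_*,D$ and an integer $\ell_*$, such that $H=\sigma_*+\alpha_*/p_0\in[\eta,1-\eta]$, $D\in[\eta,1]$ and $\eps<\eps(\eta)\wedge\sigma_*$. Let $\mathcal M$ consist of the measures whose sequences satisfy, for $\ell\ge\ell_*$,
\[
|m_\ell/\ell-\alpha_*|\le p_0\eps/4,\qquad D+\eps/4\le\ell^{-1}\log\#W(\ell,m_\ell)\le D+3\eps/4.
\]
We check that they are admissible for~\eqref{e:gw}, with a common $C_0$. Condition (A1) follows from the previous paragraph. So does the estimate
\[
\Big|\log\frac{\gamma_u(x)}{\gamma_j(x)}+H(u-j)\Big|\le\frac\eps2|u-j|+C\log(j+2)\qquad(x\in Y,\ u,j\ge0),
\]
where $\gamma_j(x)=2^{-j\sigma_*}c_{x|_j}$. By~\eqref{e:nb} and the decay of $\psi$ and $\psi'$,
\[
|g_u(y)|+2^{-u}|g_u'(y)|\le C(u+2)\gamma_u(x)\qquad(x\in Y,\ |y-x|\le2^{-u}).
\]
Let $x,y\in Y$ and $j=j(x,y)$. Since runs are short, $x$ and $y$ share their first $j-O(\log(j+2))$ digits. Hence $\gamma_j(y)\le(j+2)^C\gamma_j(x)$. Using the bound on $g_u$ for $u\ge j$, and that on $g_u'$ for $u<j$, we get (A2) with $\omega(x,y)=(j+2)^C\gamma_j(x)$. If $j$ is large, $x$ and $y$ lie in a common interval $I_{wv(w)}$ with $|w|=j-O(\log j)$. Lemma~\ref{l:steer} and the mean value theorem give $|g_i(x)-g_i(y)|\ge j^{-C}\gamma_j(x)$. This is (A3), with a bounded set $\mathcal B(x)$.

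\subsubsection*{Conclusion}
Apply Theorem~\ref{t:key} to these countably many families, and fix $\sigma>0$ outside the resulting null sets. Let $h\in(0,1)$ have $d=\xi^*(h)>0$. Choose $(m_\ell)$ as in~\eqref{e:words}, with $\alpha=p_0(h-\sigma)$. By~\eqref{e:nb} and~\eqref{e:leader}, $Y\subset E_{F_\mu}(h)$. For every small rational $\eta$, the measure $\nu$ belongs to one of the families, with $|\sigma-\sigma_*|\le\eps$, $|H-h|\le2\eps$ and $|D-d|\le\eps$.

Let $\eta\to0$. Part (i) gives $d^{\,G}_{F_\mu}(h)\ge d^{\,R}_{F_\mu}(h)\ge\frac dh\wedge1$. If $d>h$, then~\eqref{e:graph} gives $d^{\,G}_{F_\mu}(h)\ge d+1-h$. Part (ii) then also shows that $F_\mu\nu$ is absolutely continuous, and that $F_\mu\nu$-almost every level set meets $Y$ in dimension at least $d-h$. The upper bounds follow from~\eqref{e:upper} and Theorems A and B. \qed

\subsection{Proof of Theorem~\ref{t:frac}}

Fix $\eta$, put $\eps=\eps(\eta)$, and fix $s_*$ with $H=\alpha+s_*\in[\eta,1-2\eta]$. We use~\eqref{e:gf}. If $\chi$ is a Schwartz function vanishing to infinite order at $0$, the upper bound on the oscillations gives $\|T_u^\chi f\|_\infty\le C_\chi(|u|+1)^A2^{-u\alpha}$. Hence
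\begin{equation}\label{e:sup}
\|g_u^{(l)}\|_\infty+\|\tilde g_u^{(l)}\|_\infty\le C(|u|+1)^A2^{u(l-H)},\qquad l=0,1,2.
\end{equation}
So (A2) holds for all pairs, with $\omega(x,y)=C(j+1)^A2^{-jH}$. Also $f_{s_*+s}$ is H\"older of every order less than $H+s$, for $|s|\le\eps$. With Theorems A and B, this gives the upper bounds.

Put $\Lambda=2j^A$. We claim that, for large $j$, the middle half of each dyadic interval $I$ of generation $j$ contains a dyadic interval $I^*$ of generation $j+\lceil C\log\Lambda\rceil$ such that, for some $v$,
\begin{equation}\label{e:star}
|\tilde g_v'|\ge\Lambda^{-C}2^{j(1-H)}\quad\text{on }I^*.
\end{equation}
Indeed, choose $x,y$ in the middle half with $|f(x)-f(y)|\ge\Lambda^{-C}2^{-j\alpha}$. Comparing Fourier coefficients shows that
\[
f(x)-f(y)=c\int2^{vs_*}\big(\tilde g_v(x)-\tilde g_v(y)\big)\,\mathrm dv
\]
for a constant $c>0$. By~\eqref{e:sup}, the range $|v-j|>C\log\Lambda$ contributes at most half of the left side in absolute value, if $C$ is large. The mean value theorem then gives~\eqref{e:star} at one point, for some $v$ with $|v-j|\le C\log\Lambda$. The bound on $\tilde g_v''$ extends it to an interval $I^*$, after increasing $C$.

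Start from a dyadic interval of large generation. At each step, replace every interval $I$, of generation $j$ say, by all the dyadic subintervals of $I^*$ of length $2^{-L_j}|I^*|$. Let $Y$ be the resulting Cantor set and $\nu$ its uniform measure. Since $\log\Lambda=o(L_j)$, (A1) holds with $D=1-\eps$.

Let $x,y\in Y$ have $j=j(x,y)$ large, and let $j'\le j-2$ be the last generation at which a step starts. Then $j'=j-O(L_j)$. Points of $Y$ in different intervals of generation $j'$ are at least $2^{-j'-1}$ apart. So $x$ and $y$ lie in the same interval $I$ of that generation, hence in $I^*$, and~\eqref{e:star} gives (A3). By~\eqref{e:graph}, the graph of $f_{s_*+s}$ has dimension at least $2-H-\eta$ for almost every $|s|\le\eps$. Letting $s_*$ and $\eta$ run through the rationals proves the first assertion.

Now let $A=0$, so that $|I^*|/|I|=2^{-C_1}$ is constant. Put $j$ in $\mathcal B(x)$ unless $x$ lies in the middle half of $(I_{x|_{j'}})^*$ for some $j'\in[j-L_j,j-C_1-2]$. For values of $j'$ spaced by $C_1+2$, these events are independent under Lebesgue measure and have a fixed positive probability. So $\Leb\{x:j\in\mathcal B(x)\}\le C2^{-cL_j}$, and $\mathcal B(x)$ is finite almost everywhere. For $j\notin\mathcal B(x)$, the inequality in (A3) follows from~\eqref{e:star}. Therefore there are sets $Y$, of measure arbitrarily close to $1$, on which normalized Lebesgue measure is admissible with $D=1$. Theorem~\ref{t:key}(ii) gives the remaining assertions. \qed

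\subsection{Proof of Theorem~\ref{t:riem}}

Fix $\beta\in(1,k+\frac12)$, and put $f=R_{k,\beta}$ and $H=(2\beta-1)/2k$. Then $f$ is H\"older continuous and $f_s=R_{k,\beta+ks}$. We use~\eqref{e:gf} with $s_*=0$, with $\eta\le H\wedge(1-H)$, and with $\eps\le\eps(\eta)$ smaller than $(\beta-1)/2k$.

\subsubsection*{Upper bounds}
For $w\in\Sigma_j$, let $M_w$ be the supremum of
\[
2^{u(H-l)}\big(|g_u^{(l)}(y)|+|\tilde g_u^{(l)}(y)|\big)
\]
over $l\le2$, $u\in[j,j+1]$ and $y$ within $2^{-j}$ of $I_w$. By Parseval's identity, $\|T_u^\chi f\|_2\le C_\chi2^{-uH}$ for every Schwartz function $\chi$ vanishing to infinite order at $0$. This class of multipliers is stable under $\partial_u$ and $2^{-u}\partial_y$. So the Sobolev inequality on rectangles in $(u,y)$ gives
\begin{equation}\label{e:M}
\sum_{w\in\Sigma_j}M_w^2\le C2^j.
\end{equation}
For $u<0$, the function $g_u$ and its derivatives are $O(2^{Mu})$ for every $M$.

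By~\eqref{e:M}, the set $E_\gamma=\{x:M_{x|_j}>2^{j\gamma}\text{ for infinitely many }j\}$ is empty or has dimension at most $1-2\gamma$. For $0<\gamma<H$, its complement is a countable union of sets on which $f$ is $(H-\gamma)$-H\"older. The graph of an $h$-H\"older function on a set of dimension $d$ has dimension at most $d+1-h$, for $0\le h\le1$. Cut $[0,1]$ along the nested sets $E_{iH/m}$, $1\le i<m$. The graph over each piece has dimension at most $2-H+H/m$. Hence the whole graph has dimension at most $2-H$ (compare~\cite{Rou2}), and Theorem B bounds the level sets.

\subsubsection*{Lower bounds}
By~\eqref{e:M}, $\sup_jM_{x|_j}/(j+1)$ is finite almost everywhere. On any set where it is bounded, (A2) holds with $\omega(x,y)=C(j+1)2^{-jH}$.

For (A3) we use the following theorem~\cite{Hoo,SW}. For $k\ge3$ there is $\delta>0$ such that
\begin{equation}\label{e:dioph}
n_1^k+n_2^k=n_3^k+n_4^k,\qquad\{n_1,n_2\}\ne\{n_3,n_4\},
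\end{equation}
has $O(X^{2-\delta})$ solutions in positive integers up to $X$. Write $\phi_n=2\pi n^kx+\vartheta_n$. Then
\[
Z_v(x):=-2^{v(H-1)}\tilde g_v'(x)=\sum_nb_{v,n}\sin\phi_n,\qquad b_{v,n}=n^{-1/2}\kappa(k\log n-v),
\]
where $\kappa(t)=c\,2^{(1-H)t}e^{-t^2/2}$ with $c>0$. Let $j$ be large and $L=L_j$. Let $v$ run through the integers in $[j-2L,j-L)$, and put $K(n,m)=\sum_vb_{v,n}b_{v,m}$. We have
\[
2\sum_vZ_v^2=\sum_nK(n,n)+\sum_{n\ne m}K(n,m)e^{i(\phi_n-\phi_m)}-\operatorname{Re}\sum_{n,m}K(n,m)e^{i(\phi_n+\phi_m)}.
\]
The first term is at least $cL$. The squared $L^2$ norm of each of the other two sums is at most
\[
2\sum_{n,m}K(n,m)^2=2\sum_{v,v'}\Big(\sum_nb_{v,n}b_{v',n}\Big)^2=O(L),
\]
plus the contribution of the solutions of~\eqref{e:dioph}. With $X=2^{j/k}$ we have $b_{v,n}\le C4^LX^{-1/2}(1\wedge X/n)^2$. Summing over dyadic ranges of $\max n_i$ shows that this contribution is $O(L^24^{4L}X^{-\delta})=o(1)$.

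Put $j$ in $\mathcal B(x)$ if $\max_v|Z_v(x)|<c'$, where $c'>0$ is a small constant. By Chebyshev's inequality, $\Leb\{x:j\in\mathcal B(x)\}=O(1/L_j)$. Hence
\[
\int_0^1\sum_{m\ge1}2^{-m}\#\big(\mathcal B(x)\cap[2^m,2^{m+1})\big)\,\mathrm dx\le C\sum_{m\ge1}m^{-3/2}<\infty,
\]
and $\mathcal B(x)$ has density zero almost everywhere. If $|y-x|\le2^{-j}$, then $|Z_v(y)-Z_v(x)|\le M_{x|_v}2^{-L}$, which is $o(1)$ when $M_{x|_v}=O(j)$. So for large $j=j(x,y)\notin\mathcal B(x)$, there is $v$ with
\[
|\tilde g_v(x)-\tilde g_v(y)|\ge\tfrac14c'\,2^{v(1-H)-j}\ge\tfrac14c'\,2^{-jH-2L}.
\]
We add the small values of $j$ to $\mathcal B(x)$. Then normalized Lebesgue measure is admissible, with $D=1$, on sets of measure arbitrarily close to $1$. We conclude by Theorem~\ref{t:key}(ii) and~\eqref{e:graph}, letting $\beta$, $\eta$ and $\eps$ run through the rationals. \qed

\section{Proof of Theorem~\ref{t:key}}\label{s:key}

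In this section $O_\eta(\cdot)$ involves a constant depending only on $\eta$. Other constants, and the meaning of ``$n$ large'', may depend on $H,D,\eta,\eps,C_0$ and the scale decomposition, but not on $\nu\in\mathcal M$.

Let $\Phi$ be a Schwartz function with $\widehat\Phi=1$ on $[-1,1]$ and $\widehat\Phi=0$ outside $[-2,2]$. Put $\Phi_n=2^n\Phi(2^n\cdot)$ and $\phi_n=\Phi_n-\Phi_{n-1}$. We have
\begin{equation}\label{e:transl}
\|\phi_n(\cdot-y)-\phi_n\|_1\le C2^n|y|.
\end{equation}

\subsection{Main proof}

Call a dyadic interval $I$ of generation $m$ \emph{heavy} for $\nu$ if $\nu(I)\ge2^{-m(D+2\eps)}$. The interval $[0,1)$ is heavy. By (A1) and the Borel--Cantelli lemma, $I_{x|_m}$ is heavy for all large $m$, for $\nu$-almost every $x$. We need two propositions.

\begin{proposition}\label{p:taylor}
If $\eps(\eta)$ is small enough, the following holds for large $n$. Let $\nu\in\mathcal M$, and let $I$ be heavy, of generation $m\le n/(H+\eta/2)$. Let $x_0\in Y\cap I$. There are an integer $n'\in[\eta n/3,2n]$, with $n'\ge n$ if $m=0$, and a subdivision of $[-\eps,\eps]$ into intervals $[s_1,s_1+\rho]$. For each of these there is a Borel map $x\mapsto P_x$ from $Y\cap I$ to $[-1,1]^{N+1}$, $N=\lfloor n'^{1/25}\rfloor$, such that
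\begin{equation}\label{e:approx}
\big|2^{n-n'}\big(F_{s_1+\rho t}(x)-F_{s_1+\rho t}(x_0)\big)-P_x(t)\big|\le2^{-2n'},\qquad0\le t\le1,
\end{equation}
and, for all cubes $Q$ of side $2^{-a}$ with $0\le a\le n'$,
\begin{equation}\label{e:frost}
\nu\{x\in Y\cap I:P_x\in Q\}\le\nu(I)\,2^{\eta n'/20}\,2^{-aD/H}.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:smooth}
Let $n$ be large and $1\le N\le n^{1/25}$. Let $\nu$ be a probability measure on $[-1,1]^{N+1}$ with $\nu(Q)\le2^{\eta n/20}2^{-(1+\eta)a}$ for all cubes of side $2^{-a}$, $0\le a\le n$. Let $\nu_t$ be the image of $\nu$ by $P\mapsto P(t)$. Then
\[
\int_0^1\|\phi_n*\nu_t\|_1\,\mathrm dt\le C2^{-n^{1/25}}.
\]
\end{proposition}

Since the $F_s$ are uniformly H\"older, there is an integer $K\ge1/\eta$ such that $F_s$ varies by at most $2^{-2n}$ on each dyadic interval of generation $Kn$, for large $n$. Choose $\mathcal M_n\subset\mathcal M$ with $\#\mathcal M_n\le C_0Kn$, so that each $\nu\in\mathcal M$ agrees on these intervals with some $\nu'\in\mathcal M_n$.

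\subsubsection*{Proof of (i)}
Put $\gamma=(\frac DH\wedge1)-\eta$. Let $S_n(\nu,s)$ be the supremum of the $F_s\nu$-masses of unions of at most $2^{\gamma n}$ intervals of length $2^{-n}$. Use Proposition~\ref{p:taylor} with $m=0$. By~\eqref{e:approx}, when $F_s(x)$ lies in such a union, $P_x(t)$ lies in a union of at most $3\cdot2^{\gamma n}$ intervals of length $2^{-n'}$. Apply Theorem~\ref{t:proj} to the law of $P_x$, at resolution $n'$, with $t_0=\gamma+\eta/2$ and $t_1=0$. In each of these intervals, the nonexceptional polynomials have mass at most $2^{-(\gamma+\eta/3)n'}$. Therefore
\[
\int_{-\eps}^\eps S_n(\nu,s)\,\mathrm ds\le C2^{-n^{1/25}}.
\]
Also $S_n(\nu,s)\le3S_n(\nu',s)$. Summing over $\nu'\in\mathcal M_n$ and over $n$, we get $\sum_n\sup_{\nu}S_n(\nu,s)<\infty$ for almost every $s$. For every $n_1$, a set of dimension less than $\gamma$ can be covered by $\bigcup_{n\ge n_1}V_n$, where $V_n$ is a union of at most $2^{\gamma n}$ intervals of length $2^{-n}$. Such a set is thus $F_s\nu$-null, which proves (i).

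\subsubsection*{Proof of (ii)}
Now $D/H\ge1+\eta$. Put
\[
S'_n(\nu,s)=\sum_I\|\phi_n*F_s(\nu|_I)\|_1,
\]
where $I$ runs over the heavy intervals of generation at most $n/(H+\eta/2)$. Apply Proposition~\ref{p:smooth}, at resolution $n'$, to the law of $P_x$ under $\nu|_I/\nu(I)$. By~\eqref{e:approx}, \eqref{e:transl} and rescaling,
\[
\int_{-\eps}^\eps S_n'(\nu,s)\,\mathrm ds\le Cn2^{-(\eta n/3)^{1/25}}.
\]
By~\eqref{e:transl}, $S_n'(\nu,s)\le S_n'(\nu',s)+Cn2^{-n}$. Hence $\sum_n\sup_\nu S_n'(\nu,s)<\infty$ for almost every $s$. Fix such an $s$, and fix $\nu$.

The terms with $I=[0,1)$ show that $\Phi_n*F_s\nu$ converges in $L^1$. So $F_s\nu$ has a density $p$, and each $F_s(\nu|_I)$ has a density $p_I$. For $I$ heavy of generation $m$, write
\[
p_I=\Phi_{\lceil m(H+\eta/2)\rceil}*p_I+r_I.
\]
By (A1), the first term is bounded by $T_m=C2^{-m(D-H-\eta/2)}$. The sum of $\|r_I\|_1$ over all heavy intervals is at most $\sum_nS'_n(\nu,s)$, which is finite. Moreover,
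\[
\nu\{x\in I:p_I(F_s(x))>2T_m\}=\int_{\{p_I>2T_m\}}p_I\le2\|r_I\|_1.
\]
Thus for $\nu$-almost every $x$ we have $p_{I_{x|_m}}(F_s(x))\le2T_m$ for all large $m$. The conditional measures of $\nu$ on the level sets satisfy $\nu^y(I)=p_I(y)/p(y)$, for $F_s\nu$-almost every $y$ and all dyadic $I$. The mass distribution principle for $\nu^y$ gives (ii). \qed

\subsection{Proof of Proposition~\ref{p:taylor}}

For distinct $x,y\in Y$ put $j=j(x,y)$, $\omega=\omega(x,y)$ and
\[
\Delta_{x,y}(z)=\int2^{-uz}\big(g_u(x)-g_u(y)\big)\,\mathrm d\mathfrak m(u).
\]
By (A2), for a suitable $C_1$ the function $G(z)=2^{jz}\Delta_{x,y}(z)/(C_1\omega)$ is holomorphic and bounded by $1$ in the strip $|\operatorname{Re}z|<3\eps$. In particular
\begin{equation}\label{e:hol}
|\Delta_{x,y}(z)|\le C2^{-j(H-4\eps)}\quad\text{in this strip}.
\end{equation}

\begin{lemma}\label{l:jet}
If $j\notin\mathcal B(x)$ is large, then for all $s\in[-\eps,\eps]$,
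\[
\max_{k\le j^{1/50}}|\Delta_{x,y}^{(k)}(s)|/k!\ge2^{-j(H+3\eps)}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, $\tilde g_v(x)-\tilde g_v(y)$ is the integral of $2^{iv\tau}\Delta_{x,y}(i\tau)$ against a fixed probability measure in $\tau$. This measure is uniform on a period in the discrete case, and Gaussian in the continuous case. So by (A3) there is $|\tau|\le C\sqrt{L_j}$ with $|G(i\tau)|\ge2^{-CL_j}$.

Let $M(z)$ be the maximum of $|G|$ on the disc of center $z$ and radius $\eps/2$. If $|\operatorname{Re}z|\le\eps$ and $|z'-z|\le\eps/2$, the three circles theorem with radii $\eps/2,\eps,2\eps$ gives $M(z')\le M(z)^{1/2}$. We can join $s$ to $i\tau$ in $O(\sqrt{L_j})=o(\log j)$ such steps. Hence $M(s)\ge2^{-j^{o(1)}}$.

On the disc of center $s$ and radius $\eps/2$, the Taylor terms of $G$ of order greater than $k_0=\lfloor j^{1/50}\rfloor$ contribute at most $4^{-k_0}$. So some Taylor coefficient of $G$ at $s$, of order at most $k_0$, has modulus at least $2^{-j^{o(1)}}$. By Leibniz's rule this modulus is at most
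\[
C\omega^{-1}2^{j\eps}j^{k_0}\max_{k\le k_0}|\Delta_{x,y}^{(k)}(s)|/k!.
\]
The lower bound for $\omega$ in (A2) finishes the proof.
\end{proof}

\begin{lemma}\label{l:count}
Let $Z\subset[0,1]$ be finite. If for each $x\in Z$ the integers $j(x,y)$, $y\in Z\setminus\{x\}$, take at most $r$ values, then $\#Z\le4^r$.
\end{lemma}

\begin{proof}
Put $Z_0=Z$. While $\#Z_i\ge2$, cut the convex hull of $Z_i$ into four equal intervals, and let $Z_{i+1}$ be a largest of the four parts. The process ends with some $Z_l=\{x\}$, and $\#Z\le4^l$. For $i<l$ choose $y_i\in Z_i$ with $|x-y_i|\ge\frac12\operatorname{diam}Z_i$. Then $|x-y_{i+1}|\le\frac12|x-y_i|$. So the $j(x,y_i)$ are distinct, and $l\le r$.
\end{proof}

Put $n_1=\lfloor m(H-4\eps)\rfloor-C_2$, with an integer $C_2\ge0$ so large that, by~\eqref{e:hol}, $|2^{n_1}\Delta_{x,x_0}|\le1$ in the strip for all $x\in Y\cap I$. Put $n'=n-n_1$. Then $n'\ge n-mH\ge\eta n/3$, and $n'\le2n$ for large $n$. Divide $[-\eps,\eps]$ into equal intervals of length $\rho$ between $2^{-3n'/N-1}$ and $2^{-3n'/N}$. Let $P_x$ be the Taylor polynomial of degree $N$ at $0$ of
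\[
t\mapsto2^{n_1}\Delta_{x,x_0}(s_1+\rho t).
\]
By Cauchy's estimates, the $k$-th Taylor coefficient of this function is at most $(\rho/\eps)^k$ in modulus. This gives $P_x\in[-1,1]^{N+1}$ and~\eqref{e:approx}.

Let $Q$ be a cube of side $2^{-a}$ and $X=\{x\in Y\cap I:P_x\in Q\}$. Put
\[
j_*=\Big\lfloor\frac{a+n_1-\eps n}{H+3\eps}\Big\rfloor=m+\frac aH+O_\eta(\eps n),
\]
and note that $j_*\le n/\eta$. If $k\le(n/\eta)^{1/50}$, then $k\le N$ and $\rho^{-k}=2^{o(n)}$. So for $x,y\in X$ and these $k$,
\[
|\Delta^{(k)}_{x,y}(s_1)|/k!\le2^{-a-n_1}\rho^{-k}<2^{-j_*(H+3\eps)}.
\]
By Lemma~\ref{l:jet}, if $j(x,y)\le j_*$ then $j(x,y)$ is bounded or belongs to $\mathcal B(x)$. By Lemma~\ref{l:count}, a $2^{-j_*}$-separated subset of $X$ has at most $C4^{\eps j_*}$ points when $j_*\ge0$. So (A1) gives $\nu(X)\le C2^{-(D-2\eps)j_*}$, a bound which is trivial when $j_*<0$. Since $I$ is heavy,
\[
\nu(X)/\nu(I)\le C2^{-aD/H+O_\eta(\eps n)}.
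\]
This gives~\eqref{e:frost} if $\eps(\eta)$ is small enough. \qed

\subsection{Proof of Proposition~\ref{p:smooth}}

Put $\zeta=\eta/20$. Apply Theorem~\ref{t:proj} with $t_0=1-3\zeta$ and $t_1=18\zeta$, so that $t_0+t_1\le1+\eta$ and $t_0+t_1/3=1+3\zeta$. Fix $s\in[0,1]$. Let $e(s)$ be the mass of the polynomials which are exceptional at $s$, and let $\varsigma$ be the image of the rest of $\nu$ by $P\mapsto(P(s),P'(s))$. Then $\varsigma$ gives mass at most $2^{-(1+\zeta)n}$ to each rectangle with sides $2^{-n}\times2^{-\lfloor n/3\rfloor}$.

Put $\rho=2^{-2n/3}$ and $\Pi_r(y_0,y_1)=y_0+ry_1$. For $0\le r\le\rho$ we have $|P(s+r)-P(s)-rP'(s)|\le2^{N+2}\rho^2$. So by~\eqref{e:transl},
\begin{equation}\label{e:lin}
\|\phi_n*\nu_{s+r}\|_1\le\|\phi_n*\Pi_r\varsigma\|_1+Ce(s)+C2^{N-n/3}.
\end{equation}
Take a Schwartz function $\chi\ge\mathbf 1_{[0,1]}$ with compactly supported Fourier transform. By Plancherel's theorem, $\rho^{-1}\int\chi(r/\rho)\|\phi_n*\Pi_r\varsigma\|_2^2\,\mathrm dr$ equals
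\[
\iiint|\widehat{\phi_0}(2^{-n}\xi)|^2\,\widehat\chi\big(\rho\xi(y_1-y_1')\big)\,e^{-2\pi i\xi(y_0-y_0')}\,\mathrm d\xi\,\mathrm d\varsigma(y)\,\mathrm d\varsigma(y').
\]
Here $2^{n-1}\le|\xi|\le2^{n+1}$, so the inner integral vanishes unless $|y_1-y_1'|\le C2^{-n/3}$. In that case two integrations by parts bound it by $C2^n(1+2^n|y_0-y_0'|)^{-2}$. Summing over rectangles, the whole expression is $O(2^{-\zeta n})$.

Since $\Pi_r\varsigma$ is carried by $[-2^{N+2},2^{N+2}]$, we have
\[
\|\phi_n*\Pi_r\varsigma\|_1\le C2^{N/2}\|\phi_n*\Pi_r\varsigma\|_2+C2^{-n}.
\]
Average~\eqref{e:lin} over $r\in[0,\rho]$ and $s\in[0,1]$, and use $\int_0^1e(s)\,\mathrm ds\le2^{-n^{1/25}}$. This bounds the integral over $t\in[\rho,1]$. The rest is $O(\rho)$. \qed

\section{Proof of Theorem~\ref{t:proj}}\label{s:proj}

\subsection{Main proof}

By adding zero coefficients we may assume that $N=\lceil n^{1/25}\rceil$. Put
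\[
E=N^3,\qquad L=N^{21},\qquad\gamma=t_0\vee t_1<1.
\]
Implied constants depend only on $\gamma$. Write $P_i(s)=P^{(i)}(s)/i!$, so that $|P_i(s)|\le2^{N+1}$ for $P\in[-1,1]^{N+1}$ and $s\in[0,1]$.

Let $\mathcal C$ be the set of $c=(c_0,\dots,c_N)\in\Z^{N+1}$ with all $|c_i|\le n^2$, ordered coordinatewise. Let $\be_0,\dots,\be_N$ be the standard basis. For $c\in\mathcal C$, let $\mathcal P_{s,c}$ be the partition of $[-1,1]^{N+1}$ according to the integers $\lfloor2^{c_i}P_i(s)\rfloor$, $0\le i\le N$. Given $(P,s)$, define the information function and its increments by
\[
V(c)=-\log\nu(\mathcal P_{s,c}(P)),\qquad\partial_yV(c)=V(c+y)-V(c).
\]
The function $V$ is nondecreasing.

\begin{lemma}\label{l:rules}
For $(P,s)$ outside a set of measure at most $2^{-N}$, the function $V$ is finite, and the following hold whenever the arguments of $V$ belong to $\mathcal C$.
\begin{itemize}
\item[(V1)] $\nu\{R:|R_i(s)-P_i(s)|\le2^{2N+2-c_i}\text{ for all }i\}\le2^{E/4-V(c)}$.
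\item[(V2)] If $c\le c'$, then $V(c')-V(c)\le\sum_i\big((c_i'\vee0)-(c_i\vee0)\big)+E$.
\item[(V3)] If $y,y'\ge0$ have disjoint supports, then $\partial_yV(c+y')\le\partial_yV(c)+E$.
\item[(V4)] Let $b,u,v\ge0$ be integers. Suppose that $c_j-c_{j+1}\le b$ for all $j$, with equality for $j=i$. Then
\[
\partial_{u\be_i}V(c)\ge u-v-E\quad\text{or}\quad\partial_{v\be_{i+1}}V(c+u\be_i)\le E.
\]
\end{itemize}
\end{lemma}

Fix such a pair $(P,s)$. The next lemma says that if the last digits of the $k$-th derivative carry less than full information, then reading the higher derivatives more precisely adds little.

\begin{lemma}\label{l:rotate}
Let $k\in\{0,1\}$, and let $z\in\mathcal C$ satisfy $0\le z_0,z_1\le n$ and
\[
V(z)-V(z-L\be_k)\le\gamma L.
\]
For integers $a,b$, define $c(a,b)$ by
\[
c(a,b)_j=z_j\quad(j<k),\qquad c(a,b)_j=a-b(j-k)\quad(j\ge k).
\]
Let $0\le b_1\le b_2\le3n$ be integers. Suppose that for $a\in[z_k-L,z_k]$ and $b\in[b_1,b_2]$ we have $c(a,b)_j\ge z_j$ for all $j>k$, and also $z_0-a\le b$ if $k=1$. Then
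\[
V(c(z_k,b_1))\le V(c(z_k,b_2))+O(N^{23}).
\]
\end{lemma}

We now deduce the theorem. Put $z(a_0,a_1)=(a_0,a_1,-n^2,\dots,-n^2)$, and choose integers $0\le a_1\le a_0\le n$ which minimize
\begin{equation}\label{e:min}
V(z(a_0,a_1))-t_0a_0-t_1a_1.
\end{equation}
Write $z=z(a_0,a_1)$ and $b=a_0-a_1$. For an integer $b'$, let $U(b')$ be the value of $V$ at $(a_0-jb')_{0\le j\le N}$. We claim that
\begin{equation}\label{e:two}
U(b)\le V(z)+O(N^{23}),\qquad U(0)\le U(b)+O(N^{23}).
\end{equation}

If $a_1<L$, the first inequality follows from (V2). Otherwise minimality gives $V(z)-V(z-L\be_1)\le t_1L$, and Lemma~\ref{l:rotate} applies with $k=1$, $b_1=b+L$ and $b_2=b_1+n$. By (V2),
\[
U(b)\le V(c(a_1,b_1))+N^2L+E,\qquad V(c(a_1,b_2))\le V(z)+E.
\]
This proves the first inequality.

If $b<L$, the second inequality follows from (V2). Otherwise minimality gives $V(z)-V(z-L\be_0)\le t_0L$, and Lemma~\ref{l:rotate} applies with $k=0$, $b_1=0$ and $b_2=b-L$. Since $U(b-L)\le U(b)+N^2L+E$, this proves~\eqref{e:two}.

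An atom of $\mathcal P_{s,(a_0,\dots,a_0)}$ lies in a cube of side $2^{N+2-a_0}$. By hypothesis,
\[
U(0)\ge(t_0+t_1)a_0-\log A-O(N^2).
\]
As $a_1\le a_0$, \eqref{e:two} shows that the minimum of~\eqref{e:min} is at least $-\log A-O(N^{23})$. The theorem follows from (V1), because $N^{23}=o(n^{24/25})$. \qed

\subsection{Proof of Lemma~\ref{l:rules}}

There are $2^{O(N\log N)}$ inequalities to check. So it is enough to show that each one fails on a set of measure at most $2^{O(N^2)-E/4}$. For (V1)--(V3) we fix $s$ and use Markov's inequality.

The set in (V1) is covered by the atoms whose integer labels differ from those of $P$ by at most $2^{2N+2}$ in each coordinate. Hence the integral in $P$ of its mass times $2^{V(c)}$ is at most $2^{O(N^2)}$.

The integral $\int2^{V(c')-V(c)}\mathrm d\nu$ is at most the largest number of atoms of $\mathcal P_{s,c'}$ in an atom of $\mathcal P_{s,c}$. This number is at most $\prod_i2^{(c_i'\vee0)-(c_i\vee0)+N+3}$, which gives (V2).

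For (V3), the partition $\mathcal P_{s,c+y+y'}$ is the join of $\mathcal P_{s,c+y}$ and $\mathcal P_{s,c+y'}$. Therefore
\[
\int2^{\partial_yV(c+y')-\partial_yV(c)}\mathrm d\nu\le\sum_{S\in\mathcal P_{s,c}}\ \sum_{S',S''\subset S}\frac{\nu(S')\nu(S'')}{\nu(S)}=1,
\]
where $S'\in\mathcal P_{s,c+y}$, $S''\in\mathcal P_{s,c+y'}$, and null atoms are omitted.

For (V4), let $J$ be the dyadic interval of length $2^{-b}$ containing $s$, with left endpoint $s_J$. Write $d=R-P$. Since
\[
d_j(s'')=\sum_{l\ge j}\binom lj d_l(s')(s''-s')^{l-j}\quad\text{and}\quad c_l+b(l-j)\ge c_j,
\]
bounds $|d_l|\le K2^{-c_l}$ for all $l$ at one point of $J$ imply the same bounds on all of $J$, with $2^{N+1}K$ in place of $K$. So the set
\[
S_J(P)=\{R:|d_l(s_J)|\le2^{N+1-c_l}\text{ for all }l\}
\]
contains $\mathcal P_{s,c}(P)$ and is contained in the set in (V1). Let
\[
T(P,s)=\{R\in S_J(P):|d_i(s)|\le2^{-c_i-u},\ |d_{i+1}(s)|>2^{-c_{i+1}-v}\}.
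\]
We have $d_i'=(i+1)d_{i+1}$, and a nonconstant $d_i$ takes each value at most $N$ times. By a change of variables, for fixed $P$ and $R$ the set of $s\in J$ with $R\in T(P,s)$ has measure at most $2N2^{v-u}|J|$. By Fubini's theorem, Markov's inequality and (V1), outside a further set of measure at most $2N2^{-E/4}$,
\[
\nu(T(P,s))\le2^{E/4+v-u}\nu(S_J(P))\le2^{E/2+v-u-V(c)}.
\]
The atom $\mathcal P_{s,c+u\be_i}(P)$ is covered by $T(P,s)$ together with the set in (V1) for the vector $c+u\be_i+v\be_{i+1}$. Hence
\[
2^{-V(c+u\be_i)}\le2^{E/2+v-u-V(c)}+2^{E/4-V(c+u\be_i+v\be_{i+1})}.
\]
One of the two terms on the right is at least half of the left side. This is (V4). \qed

\subsection{Proof of Lemma~\ref{l:rotate}}

By (V2) we may assume that $b_2-b_1\ge L$. Put
\[
r=N^8,\qquad u=\lceil8/(1-\gamma)\rceil Nr.
\]
Let $\langle\cdot\rangle$ denote the average over $c=c(a,b)$, for integers $z_k-L\le a<z_k$ and $b_1\le b\le b_2$. If a function of $(a,b)$ is bounded by $M$, translating $(a,b)$ by a vector of length $l$ changes its average by $O(Ml/L)$. We use this only when $Ml=O(N^2u^2)$, in which case the change is $o(1)$.

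\subsubsection*{Step 1: low and high derivatives are almost independent}
Fix $i$ with $k\le i<N$, and put
\[
p=u\sum_{k\le j\le i}\be_j,\qquad q=u\sum_{j>i}\be_j,\qquad M_i(c)=\partial_qV(c)-\partial_qV(c+p).
\]
By (V3), $M_i\ge-E$. We show that $\langle M_i\rangle\le3E$. Let
\[
y^-=u\sum_{k\le j\le i}(i-j)\be_j,\qquad y^+=u\sum_{j>i}(j-i-1)\be_j.
\]
Then
\[
c(a,b)+y^+-y^-=c\big(a-(i+1-k)u,\,b-u\big)+p.
\]
Since $\partial_qV=O(Nu)$ by (V2), translation and (V3) give
\[
\langle\partial_qV(c+p)\rangle=\langle\partial_qV(c+y^+-y^-)\rangle+o(1)\ge\langle\partial_qV(c+y^+)\rangle-E+o(1).
\]
By (V3) again,
\begin{align*}
\partial_qV(c+y^+)&=\partial_{p+q}V(c+y^+)-\partial_pV(c+q+y^+)\\
&\ge\partial_{p+q}V(c+y^+)-\partial_pV(c+q)-E\\
&=\partial_qV(c)+\big[\partial_{y^+}V(c+p+q)-\partial_{y^+}V(c)\big]-E.
\end{align*}
The bracket has average $o(1)$, because $c(a,b)+p+q=c(a+u,b)$ and $\partial_{y^+}V=O(N^2u)$. So $\langle M_i\rangle\le3E$.

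Put $M(c)=\sum_{k\le i<N}(M_i(c)+E)$. Then $M\ge M_i$, $M\ge0$ and $\langle M\rangle\le4NE$. For $0\le u',v'\le u$, two applications of (V3) give
\begin{align}
\partial_{v'\be_{i+1}}V(c)-\partial_{v'\be_{i+1}}V(c+u'\be_i)
&\le\partial_{v'\be_{i+1}}V(c)-\partial_{v'\be_{i+1}}V(c+p)+E\nonumber\\
&=\partial_pV(c)-\partial_pV(c+v'\be_{i+1})+E\nonumber\\
&\le M(c)+2E.\label{e:mut}
\end{align}

\subsubsection*{Step 2: choice of $a$}
Let $V_*(a)=V(z+(a-z_k)\be_k)$. By monotonicity, the hypothesis and (V2),
\[
\sum_{a=z_k-L}^{z_k-1}\big(V_*(a+u)-V_*(a)\big)\le u\big(V_*(z_k+u)-V_*(z_k-L)\big)\le u(\gamma L+u+E).
\]
So a proportion of the integers $a$, bounded below in terms of $\gamma$, satisfy
\[
V_*(a+u)-V_*(a)\le\tfrac{1+\gamma}2u\le u-4Nr.
\]
Among them we fix one for which
\begin{equation}\label{e:sumM}
\sum_{b=b_1}^{b_2}M(c(a,b))=O(nNE).
\end{equation}
Since $c(a,b)_j\ge z_j$ for $j>k$, (V3) gives
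\begin{equation}\label{e:start}
\partial_{u\be_k}V(c(a,b))\le u-4Nr+E\qquad(b_1\le b\le b_2).
\end{equation}

\subsubsection*{Step 3: from one derivative to the next}
Fix $b\in[b_1,b_2]$ and put $c=c(a,b)$. Note that $c(a,b-r)=c+\sum_{j>k}(j-k)r\be_j$. We claim that
\begin{equation}\label{e:step}
V(c(a,b-r))-V(c)\le2N^2M(c)+4NE.
\end{equation}
If $M(c)>r/2$, this follows from (V2). Suppose that $M(c)\le r/2$. Put $u_k=u$, and $u_j=(2N-j)r$ for $j>k$. By~\eqref{e:start}, the inequality
\begin{equation}\label{e:ind}
\partial_{u_i\be_i}V(c)<u_i-u_{i+1}-E
\end{equation}
holds for $i=k$. Suppose that it holds for some $i<N$. All the differences $c_j-c_{j+1}$ are at most $b$, with equality for $j\ge k$. So (V4) gives $\partial_{u_{i+1}\be_{i+1}}V(c+u_i\be_i)\le E$, and by~\eqref{e:mut},
\begin{equation}\label{e:small}
\partial_{u_{i+1}\be_{i+1}}V(c)\le M(c)+3E<r-E.
\end{equation}
This implies~\eqref{e:ind} for $i+1$. Thus~\eqref{e:small} holds for all $k\le i<N$. As $(j-k)r\le u_j$, monotonicity and (V3) bound the left side of~\eqref{e:step} by $N(M(c)+4E)$. The claim is proved.

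Finally, sum~\eqref{e:step} over $b_1\le b\le b_2$. Since $V(c(a,b))$ is nonincreasing in $b$, \eqref{e:sumM} yields
\[
V(c(a,b_1))-V(c(a,b_2-r))=O(nN^3E/r)=O(N^{23}).
\]
By (V2), replacing $a$ by $z_k$ and $b_2-r$ by $b_2$ costs only $O(NL)$. \qed

\end{document}
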